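# The general solution of the multi-component short pulse equation in terms of Fredholm pfaffians

Claude

*Autonomous unpublished manuscript*

We show that the pfaffian structure of Matsuno's multisoliton solutions of the multi-component short pulse equation is shared by all its solutions. The number of components may be finite or infinite, and the coupling form may have any signature. The tau-functions are Fredholm pfaffians of a single scalar kernel, which is computed from a Weyl function of the initial datum. For bounded data with bounded continuous derivative, we obtain an explicit solution of the Cauchy problem, a necessary and sufficient condition for its existence, and uniqueness. No decay and no spectral assumption is imposed. For $H^1$ data and for periodic data, the formula determines the exact time of wave breaking. Kernels of finite rank give multisoliton solutions with arbitrary polarizations, which include Matsuno's.

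## I. INTRODUCTION

The short pulse (SP) equation
$$u_{xt}=u+\tfrac16(u^3)_{xx}\tag{1.1}$$
models optical pulses that are too short for an envelope description.$^1$ It arose earlier in the geometry of pseudospherical surfaces,$^2$ and it has a Lax pair.$^3$ Matsuno$^4$ introduced a multi-component version, which we write as
$$u_{xt}=u+\tfrac12\big(\langle u,u\rangle u_x\big)_x .\tag{1.2}$$
Here $u$ takes values in a real Hilbert space $V$, and $\langle\cdot,\cdot\rangle$ is a bounded symmetric bilinear form, possibly indefinite or degenerate. We scale the norm so that $|\langle a,b\rangle|\le|a||b|$.

Three cases occur in Ref. 4:

- the $n$-component system with $\langle u,u\rangle=\sum_{j<k}c_{jk}u_ju_k$;
- the system with $\langle u,u\rangle=\sum_j u_j^2$;
- the $(2+1)$-dimensional nonlocal equation with $\langle u,u\rangle=\int u^2dz$.

The main theorem of that paper gives multisoliton solutions of the first system as pfaffians. It leaves open the inverse scattering theory for general $n$, the multisolitons of the second system for $n\ge3$, and the integrability of the third.

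Related work falls into two groups. The first concerns Lax pairs and special solutions. Dimakis and Müller-Hoissen$^5$ treated matrix and vector SP equations through a Sylvester equation, and further Lax pairs were given by Feng$^6$ and Popowicz.$^7$ Other pfaffian solitons, together with discretizations, were found by Feng, Maruno and Ohta$^8$ and by Hori *et al.*$^9$ All these solutions depend on finitely many parameters.

The second group uses Riemann–Hilbert problems. It covers the scalar equation on the line,$^{10}$ on half-lines$^{11}$ and on the circle,$^{12}$ and the coupled complex equation with decaying data,$^{13,14}$ which has four real components. To our knowledge, the Cauchy problem has not been solved in this way for general $n$, and no pfaffian formula is known for general solutions.

The purpose of this paper is to extend Matsuno's theorem from multisolitons to all solutions of (1.2), and to solve the Cauchy problem by the resulting formula. The inverse problem is posed in time, along a characteristic. It therefore lives on a finite interval, where eigenvalues and spectral singularities need no separate treatment.

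Several ingredients are borrowed. Transporting a Weyl function by one half of a Lax pair, in order to solve the inverse problem for the other half, is Sakhnovich's method for the sine-Gordon equation.$^{15}$ Our response function is an analog of Simon's $A$-amplitude.$^{16}$ The linear problem is of the orthogonal type studied by Fordy and Kulish.$^{17}$ Square roots of determinants are characteristic of the BKP hierarchy,$^{18}$ and Fredholm pfaffians occur for other orthogonal systems.$^{19}$ The new elements are the scalar kernel (3.1), the inversion theorem for it, and their consequences for (1.2).

Section II prepares the method. Section III states and proves the main results. Section IV treats multisoliton solutions, and Sec. V lists open problems.

## II. OUTLINE OF THE METHOD OF SOLUTION

### A. Characteristic coordinates

A *regular solution* on $[0,T]$ is a distributional solution of (1.2) such that $u$ and $u_x$ are bounded and continuous on $\mathbb R\times[0,T]$. Define its characteristics by $x_t=-\frac12\langle u,u\rangle$, $x(y,0)=y$, and put $U(y,t)=u(x(y,t),t)$ and $\rho=x_y$. Then
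$$x=y-\frac12\int_0^t\langle U,U\rangle\,ds,\tag{2.1}$$
$$(U_y)_t=\rho U,\qquad \rho_t=-\langle U,U_y\rangle,\qquad U(y,0)=u_0(y),\quad\rho(y,0)=1 .\tag{2.2}$$
The first equation of (2.2) is equivalent to (1.2). Indeed, for a $C^1$ test function $\zeta$ and $Z(y,t)=\zeta(x(y,t),t)$,
$$\iint\big[u_x(\zeta_t-\tfrac12\langle u,u\rangle\zeta_x)+u\zeta\big]dx\,dt=\iint[U_yZ_t+\rho UZ]\,dy\,dt .$$

Let $J$ be an interval. We call $U$ a *parametric solution* on $J\times[0,T]$ if $U$ and $U_y$ are continuous and (2.2) holds for some $\rho$, with no condition on its sign. Then $x$ is defined by (2.1), and $x_y=\rho$.

For given $U$, (2.2) is a linear system for $(\rho,U_y)$, so these are bounded whenever $U$ and $u_0'$ are. Hence, for $u_0$ and $u_0'$ bounded, regular solutions correspond exactly to bounded parametric solutions on $\mathbb R\times[0,T]$ with $\inf\rho>0$.

Matsuno's bilinear equations are
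$$D_yD_tf\cdot g=fg,\qquad D_t^2f\cdot f=\tfrac12\langle g,g\rangle,\tag{2.3}$$
with $U=g/f$ and $x=y-2f_t/f$. We read them in the equivalent form
$$(U_y)_t=\big(1-2(\ln f)_{yt}\big)U,\qquad(\ln f)_{tt}=\tfrac14\langle U,U\rangle .\tag{2.4}$$

### B. Lax pair and Riccati equations

For $\Psi=(a,v,b)\in\mathbb R\times V\times\mathbb R$ and a parameter $q$, consider
$$a_t=-qa+\tfrac12\langle U,v\rangle,\qquad v_t=(b-a)U,\qquad b_t=qb-\tfrac12\langle U,v\rangle,\tag{2.5a}$$
$$qa_y=-\rho a+\tfrac12\langle U_y,v\rangle,\qquad qv_y=(a+b)U_y,\qquad qb_y=\rho b+\tfrac12\langle U_y,v\rangle .\tag{2.5b}$$
Cross-differentiation shows that these systems are compatible when (2.2) holds. Put
$$S(m)c=\tfrac12\langle m,c\rangle m-\tfrac14\langle m,m\rangle c,\qquad |S(m)c|\le\tfrac34|m|^2|c| .$$
Substituting $\Psi=a\,(1,m,\frac14\langle m,m\rangle)$ reduces each system to a scalar linear equation for $a$ and a Riccati equation for $m$:
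$$m_t=qm-U-S(m)U,\tag{2.6a}$$
$$qm_y=\rho m+U_y-S(m)U_y .\tag{2.6b}$$

**Lemma 2.1:** *Let $U$ be a bounded parametric solution, and let $0<r\le1$ and $qr>2\sup|U|$. Suppose that $m(\cdot,T)$ solves (2.6b) at $t=T$ and $|m(\cdot,T)|\le r$. Then the solution of (2.6a) with this terminal value exists on $[0,T]$, obeys $|m|\le r$, and solves (2.6b) for every $t$.*

*Proof.* On the sphere $|m|=r$, (2.6a) gives $|m|_t\ge qr-\frac74|U|>0$. Hence $m$ cannot leave the ball as $t$ decreases.

Lift $m(\cdot,T)$ to a solution $\Psi$ of (2.5b) with $a\neq0$, and continue it in $t$ by (2.5a). Then $a\ne0$ and $m=v/a$ throughout. By compatibility, the difference between the two sides of (2.5b) solves (2.5a). It vanishes at $t=T$, and so it vanishes identically. ∎

### C. An inversion formula

All order symbols below refer to $q\to+\infty$, unless stated otherwise. We use Phragmén's formula.$^{20}$

**Lemma 2.2:** *Let $h$ be integrable with compact support, and let $F(q)=\int e^{-qr}h(r)\,dr+O(e^{-qT})$. Then, for $s<T$,*
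$$\int_{-\infty}^sh(r)\,dr=\lim_{q\to+\infty}\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{jqs}F(jq).\tag{2.7}$$
*In particular, if $F(q)=O(e^{-qT})$, then $h=0$ almost everywhere on $(-\infty,T)$.*

*Proof.* The sum equals $\int[1-\exp(-e^{q(s-r)})]h(r)\,dr+O(e^{-q(T-s)})$. Now apply dominated convergence. ∎

For $\varphi\in C([0,T];V)$, put $\hat\varphi(q)=\int_0^Te^{-qs}\varphi(s)\,ds$. We write $F\simeq\varphi$ if $F=\hat\varphi+O(e^{-qT})$. By (2.7), $F$ then determines $\varphi$ explicitly.

## III. GENERAL SOLUTION

### A. Parametric representation

#### 1. Definitions

Let $\varphi\in C([0,T];V)$ be extended by zero to $\mathbb R$. Define the scalar kernel
$$K(s,s')=\frac12\int_0^\infty\langle\varphi(s-r),\varphi(s'-r)\rangle\,dr+\frac14\int_s^{s'}\langle\varphi(r),\varphi(s+s'-r)\rangle\,dr .\tag{3.1}$$
It is continuous and vanishes for $s+s'\le0$. For $s,s'\le t$ it depends only on $\varphi|_{[0,t]}$. Its first term is symmetric and its second is skew-symmetric. Put
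$$\Delta(t)=\det(I+K)_{L^2(-t,t)} .\tag{3.2}$$
If $\Delta(t)\ne0$, the Marchenko equation
$$k(t,s)+K(t,s)+\int_{-t}^tk(t,r)K(r,s)\,dr=0,\qquad|s|\le t,\tag{3.3}$$
has a unique solution, and we set
$$U(t)=\varphi(t)+\int_0^tk(t,s)\varphi(s)\,ds .\tag{3.4}$$

We use the following facts from classical Fredholm theory.$^{21}$ They apply because $(-t,t)$ may be replaced by $(-T,t)$ in (3.2) and (3.3).

- The determinant $\Delta$ is $C^1$.
- Where $\Delta\neq0$, the kernel $k$ is continuous and $\Delta_t=-k(t,t)\Delta$.
- The functions $\Delta$, $\Delta_t$ and $\Delta k$ depend continuously on $\varphi$. By Hadamard's inequality, they are bounded in terms of $T$ and $\sup|\varphi|$.

Now let $\varphi$ depend on $y$ as well. Where $\Delta>0$, put
$$f=\sqrt\Delta,\qquad g=fU,\qquad x=y-2\frac{f_t}f=y+k(t,t).\tag{3.5}$$

At $t=0$, (2.6b) involves only the initial datum:
$$qm_y=m+u_0'-S(m)u_0' .\tag{3.6}$$
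We call $\varphi\in C(J\times[0,T];V)$ *admissible* for $u_0$ if two conditions hold. First, $\varphi(y,0)=u_0(y)$. Second, for all large $q$, (3.6) has a solution $m(y;q)$ on $J$ with $|m|\le1$, such that $m(y;\cdot)\simeq\varphi(y,\cdot)$ for every $y$.

If $u_0$ and $u_0'$ are bounded and continuous on $\mathbb R$, there is a distinguished solution of (3.6). With $\lambda=1/q$ and $Gh(y)=\lambda\int_0^\infty e^{-\lambda r}h(y+r)\,dr$, the bounded solutions of (3.6) are the solutions of
$$m=\lambda(u_0-Gu_0)+G[S(m)u_0'] .\tag{3.7}$$
For any $C>2\sup|u_0|$ and small $\lambda>0$, the right-hand side is a contraction of the ball $\sup|m|\le C\lambda$. Thus there is, for large $q$, exactly one family of solutions with $\sup_y|m|=O(1/q)$. We call it the *Weyl function* of $u_0$.

#### 2. Main results

**Theorem 3.1:** *Let $J$ be a compact interval and $u_0\in C^1(J;V)$. Formula (3.4) defines a bijection from the admissible $\varphi$ with $\Delta\neq0$ on $J\times[0,T]$ onto the parametric solutions on $J\times[0,T]$ with initial value $u_0$. The functions $f$ and $g$ in (3.5) satisfy the bilinear equations, and the function $x$ in (3.5) agrees with (2.1).*

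**Theorem 3.2:** *Let $u_0$ and $u_0'$ be bounded and continuous on $\mathbb R$, and let $m$ be the Weyl function of $u_0$. Equation (1.2) has a regular solution on $[0,T]$ with initial value $u_0$ if and only if the following conditions hold:*

(i) *There is a bounded continuous $\varphi$ on $\mathbb R\times[0,T]$ with $\varphi(y,0)=u_0(y)$ and $m(y;\cdot)\simeq\varphi(y,\cdot)$ for every $y$.*

(ii) *$\inf\Delta>0$ on $\mathbb R\times[0,T]$.*

(iii) *$\inf\,[1-(\ln\Delta)_{yt}]>0$ on $\mathbb R\times[0,T]$.*

*The solution is unique, and it is given by $u=g/f$, $x=y-2f_t/f$.*

**Theorem 3.3:** *Suppose in addition that $u_0\in H^1(\mathbb R;V)$, or that $u_0$ is periodic with mean zero. Then (i) holds for every $T$, and $\varphi(y,\cdot)$ is the inverse Laplace transform of $m(y;\cdot)$.*

*The lifespan $T^*$ of the regular solution is positive. It equals the first time at which $1-(\ln\Delta)_{yt}$ vanishes for some $y$, and is infinite if there is no such time. If $T^*<\infty$, then $\Delta>0$ up to and including $T^*$. In that case $u$ stays bounded, while $\sup_x|u_x|\to\infty$ as $t\to T^*$.*

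*If the form is positive semidefinite, then $\Delta\ge1$ for all $t\ge0$, and the parametric solution is global.*

#### 3. Pfaffian form of the tau-functions

Let $A$ and $B$ be skew-symmetric $M\times M$ matrices, $z$ a column of $M$ numbers, and $E$ a row of $M$ vectors of $V$. Put
$$f[A,B]=\pm\operatorname{Pf}\begin{pmatrix}A&I\\-I&B\end{pmatrix},\qquad g[A,B]=f[A,B]\,E(I+AB)^{-1}z,\tag{3.8}$$
with the sign fixed by $f[A,0]=1$. Then $f[A,B]^2=\det(I+AB)$. By the Schur complement formula, each component of $g[A,B]$ is, up to sign, the pfaffian of the same matrix bordered by $z$ and by that component of $E$. This is the form of the tau-functions in Ref. 4.

Define the skew-symmetric $C^1$ kernel
$$\mathcal B(s,s')=\frac12\int_{-\infty}^{(s+s')/2}d\xi\int_0^{(s'-s)/2}\langle\varphi(\xi-\eta),\varphi(\xi+\eta)\rangle\,d\eta .\tag{3.9}$$
Differentiation gives $K=2\,\partial_{s'}\mathcal B$.

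**Proposition 3.4:** *Put $h=2t/M$ and $s_j=-t+jh$. Take $B_{ij}=\mathcal B(s_i,s_j)$, $E_j=\varphi(s_j)$ and $z=(0,\dots,0,1)^T$. Take $A_{i+1,i}=-A_{i,i+1}=1$, with all other entries of $A$ zero. As $M\to\infty$, $f[A,B]$ converges, and the square of its limit is $\Delta(t)$. If $\Delta\ne0$ on $[0,t]$, then $f[A,B]\to f$ and $g[A,B]\to g$.*

Thus $f$ and $g$ arise from Matsuno's pfaffians in the way that a Fredholm determinant arises from finite determinants.

### B. Proofs

The core of the argument is an inverse problem on a single characteristic.

**Proposition 3.5:** *For each $w\in C([0,T];V)$ there is a unique $\varphi\in C([0,T];V)$, called the response of $w$, with the following property. Every family $m(t;q)$ of solutions of (2.6a) with $U=w$ and $|m|\le1$ on $[0,T]$ satisfies $m(0;\cdot)\simeq\varphi$.*

*The map $w\mapsto\varphi$ is continuous and bounded on bounded sets, and $\varphi(0)=w(0)$. It is a bijection onto the set of $\varphi$ with $\Delta\ne0$ on $[0,T]$, and its inverse is (3.4). Moreover,*
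$$\ln\Delta(t)=\frac12\int_0^t(t-s)\langle w(s),w(s)\rangle\,ds .\tag{3.10}$$

We prove this in Steps 1–4. Families with $|m|\le1$ exist: take $m(T)=0$ and argue as in Lemma 2.1.

#### 1. Transformation kernels

Fix $t\in[0,T]$. Solve (2.5a), with $U=w$ and running time $\sigma$, backward from the value $(1,0,1)$ at $\sigma=t$. The substitution $(q,a,v,b)\mapsto(-q,b,-v,a)$ preserves this problem, so $b(\sigma;q)=a(\sigma;-q)$. Hence
$$v(\sigma)=\int_\sigma^t[a(r;q)-a(r;-q)]w(r)\,dr,\qquad a(\sigma;q)=e^{q(t-\sigma)}-\frac12\int_\sigma^te^{q(r-\sigma)}\langle w(r),v(r)\rangle\,dr .$$
These equations are solved by $a(\sigma;q)=e^{q(t-\sigma)}+\int\kappa(\sigma,s)e^{qs}ds$, provided that $\kappa$ is supported in $|s|\le t-\sigma$ and satisfies there
$$\begin{aligned}\kappa(\sigma,s)={}&-\frac12\int_\sigma^{\sigma+s_+}\langle w(r),w(r+t-\sigma-s)\rangle\,dr+\frac12\int_{\sigma+s_+}^{(\sigma+t+s)/2}\langle w(r),w(\sigma+t+s-r)\rangle\,dr\\&-\frac12\iint_{\sigma<r<r'<t}\langle w(r),w(r')\rangle\big[\kappa(r',s-r+\sigma)-\kappa(r',r-\sigma-s)\big]dr\,dr' .\end{aligned}\tag{3.11}$$
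Here $s_+=\max(s,0)$.

This is a Volterra equation. Its $j$th iterate is bounded by $C^{j+1}(t-\sigma)^j/j!$, so it has a solution that is continuous in $(t,\sigma,s)$ on the closed domain. Subtracting the equations for two functions $w$ and $\tilde w$ from a bounded set gives
$$|\kappa-\tilde\kappa|\le C\int_0^t|w-\tilde w|\,dr .\tag{3.12}$$

Put $\ell(t,s)=\kappa(0,s)$ and
$$W[h]=h(t)+\int_{-t}^t\ell(t,s)h(s)\,ds .$$
At $\sigma=0$ we then have
$$a=W[e^{q\,\cdot}],\qquad b=W[e^{-q\,\cdot}],\qquad v=\int_0^t2\sinh(qs)\,\nu(t,s)\,ds,\tag{3.13}$$
where
$$\nu(t,s)=w(t-s)+\int_0^{t-s}[\kappa(r,s)-\kappa(r,-s)]w(r)\,dr .$$
For $s=t-\sigma$, only the first term of (3.11) survives. We therefore obtain
$$\ell(t,t)=-\frac12\int_0^t\langle w,w\rangle\,dr,\qquad\nu(t,0)=w(t),\qquad \nu(t,t)=w(0).\tag{3.14}$$

#### 2. Existence of the response

Let $m$ be any family as in Proposition 3.5, and put
$$\tilde v=v-am,\qquad\tilde b=b-\tfrac12\langle v,m\rangle+\tfrac14a\langle m,m\rangle .$$
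Equations (2.5a) and (2.6a) give
$$\tilde b_\sigma=\big(q-\tfrac12\langle w,m\rangle\big)\tilde b,\qquad\tilde v_\sigma=\tilde b\,w+\tfrac12\langle\tilde v,m\rangle w-\tfrac12\langle\tilde v,w\rangle m .$$
Both quantities are bounded at $\sigma=t$, uniformly in $q$. Integrating backward, we find
$$\tilde v=O(1),\qquad\tilde b=O(e^{-qt})\qquad\text{at }\sigma=0 .\tag{3.15}$$

Define $\varphi$ by the Volterra equation
$$\varphi(r)+\int_0^r\ell(T,T-r+r')\varphi(r')\,dr'=\nu(T,T-r),\qquad0\le r\le T .\tag{3.16}$$
For $t=T$, (3.13) and (3.16) give $v-a\hat\varphi=O(1)$ and $a=e^{qT}(1+o(1))$. Comparison with (3.15) shows that $m(0;\cdot)\simeq\varphi$.

Uniqueness follows from Lemma 2.2. Continuity and boundedness of $w\mapsto\varphi$ follow from (3.11), (3.12) and (3.16). Finally, $\varphi(0)=\nu(T,T)=w(0)$.

#### 3. Derivation of the Marchenko equation

Return to an arbitrary $t\in(0,T]$. We have $a=O(e^{qt})$ and $m(0)-\hat\varphi=O(e^{-qT})$. Hence (3.15) remains true with $\hat\varphi$ in place of $m(0)$:
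$$v-a\hat\varphi=O(1),\qquad b-\tfrac12\langle v,\hat\varphi\rangle+\tfrac14a\langle\hat\varphi,\hat\varphi\rangle=O(e^{-qt}).\tag{3.17}$$

Since $a\hat\varphi=\int e^{qs}W[\varphi(\cdot-s)]\,ds$, the first relation and Lemma 2.2, applied with $s$ reflected, give
$$\nu(t,s)=W[\varphi(\cdot-s)],\qquad 0<s<t .$$
The right-hand side vanishes for $s>t$. Letting $s\to0$ and using (3.14), we obtain
$$w(t)=\varphi(t)+\int_0^t\ell(t,s)\varphi(s)\,ds .\tag{3.18}$$

It also follows that $v$ is $W$ applied to the function
$$r\mapsto\int_0^\infty2\sinh(qs)\varphi(r-s)\,ds=e^{qr}\hat\varphi_<-\int_0^\infty e^{-qs}\varphi(r-s)\,ds,$$
where $\hat\varphi_<=\int_{-\infty}^re^{-q\xi}\varphi(\xi)\,d\xi$. Put $\hat\varphi_>=\hat\varphi-\hat\varphi_<$. The second expression in (3.17) then equals $W[\psi]$, with
$$\psi(r)=e^{-qr}+\frac12\int_0^\infty e^{-qs}\langle\varphi(r-s),\hat\varphi\rangle\,ds+\frac14e^{qr}\big(\langle\hat\varphi_>,\hat\varphi_>\rangle-\langle\hat\varphi_<,\hat\varphi_<\rangle\big).$$

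The last two terms are the Laplace transforms, in $s$, of the two terms of $K(r,s)$. For the second term of $K$, write $\xi$ for the inner variable and put $\eta=r+s-\xi$. The region $r<\xi<s$ becomes $\xi,\eta>r$, and the region $s<\xi<r$ becomes $\xi,\eta<r$. Thus
$$\psi(r)=e^{-qr}+\int K(r,s)e^{-qs}ds .$$
With $\ell(t,s)=0$ for $|s|>t$, the second relation in (3.17) now reads
$$\int\Big[\ell(t,s)+K(t,s)+\int_{-t}^t\ell(t,r)K(r,s)\,dr\Big]e^{-qs}ds=O(e^{-qt}).$$
The bracket has compact support in $s$. By Lemma 2.2 and continuity, $\ell$ solves (3.3).

On the maximal interval starting at $0$ where $\Delta\ne0$, we therefore have $\ell=k$ and $\Delta_t/\Delta=-\ell(t,t)$. By (3.14), this gives (3.10) on that interval. The right-hand side of (3.10) is bounded, so $\Delta$ cannot reach zero. Hence (3.10) holds on $[0,T]$, and (3.18) is (3.4).

#### 4. Surjectivity

Let $\varphi$ be given with $\Delta\neq0$ on $[0,T]$, and let $w^*$ be the function (3.4). Let $\chi$ be the radial projection of $V$ onto the ball of radius $1+\max|w^*|$.

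Consider (3.18) as an equation for $w$, with $\ell$ computed from $\chi(w)$. By (3.12), Picard iteration gives a continuous solution on $[0,T]$. It starts at $w(0)=w^*(0)$, inside the ball.

On any interval $[0,T']$ where $w$ stays in the ball, both $\varphi$ and the response of $w$ satisfy (3.18) with the same $\ell$. This is a linear Volterra equation for $\varphi$, so the two coincide. Step 3 then gives $w=w^*$ on $[0,T']$.

Consequently $w$ never reaches the boundary of the ball, and we may take $T'=T$. This proves Proposition 3.5. ∎

#### 5. Proof of Theorem 3.1

Fix $y_0\in J$, and let $U$ be a parametric solution. For large $q$, the solution of (2.6b) at $t=T$ with $m(y_0,T)=0$ exists on $J$ and is $O(1/q)$. Extend it by Lemma 2.1. Then $m(y,0)$ solves (3.6).

By Proposition 3.5, the responses $\varphi(y,\cdot)$ of the functions $U(y,\cdot)$ form an admissible function with $\Delta\ne0$, and $U$ is given by (3.4). Equation (3.10) shows that (3.5) agrees with (2.1). Together with (2.2), it also gives (2.4).

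Conversely, let $\varphi$ be admissible, with family $m$ and with $\Delta\ne0$. Let $U^*$ be the function (3.4). For $w\in C([0,T];V)$, define $\mathcal F(y,w)=\omega$ by the linear system
$$\omega_t=\rho w,\qquad\rho_t=-\langle w,\omega\rangle,\qquad(\rho,\omega)(0)=(1,u_0'(y)).$$
The map $\mathcal F$ is continuous. On bounded sets it is bounded and Lipschitz in $w$. Hence the ordinary differential equation
$$\frac{dU}{dy}=\mathcal F(y,U),\qquad U(y_0,\cdot)=U^*(y_0,\cdot)$$
in $C([0,T];V)$ has a solution, which continues as long as it stays bounded. On any compact interval $J'\ni y_0$ of existence, this is a parametric solution with initial value $u_0$.

By the first part, its response $\tilde\varphi$ is admissible on $J'$, with some family $\tilde m$. Proposition 3.5 gives $\tilde\varphi(y_0,\cdot)=\varphi(y_0,\cdot)$, so $m-\tilde m=O(e^{-qT})$ at $y_0$. Both families solve (3.6) in the unit ball. By Gronwall's inequality, the same estimate holds on all of $J'$.

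Lemma 2.2 now gives $\tilde\varphi=\varphi$, and so $U=U^*$ on $J'$. Since $U^*$ is bounded, the solution extends to $J$. Injectivity is part of Proposition 3.5. ∎

#### 6. Proof of Theorem 3.2

Let $u$ be a regular solution. In the variable $x=x(y,T)$, Eq. (2.6b) at $t=T$ is Eq. (3.6) for the datum $u(\cdot,T)$. Take the Weyl function of this datum as the terminal value in Lemma 2.1, with $r=C/q$ and $C$ large.

At $t=0$ we obtain a solution of (3.6) that is $O(1/q)$ uniformly in $y$. It must be the Weyl function of $u_0$. By Proposition 3.5, $m(y;\cdot)\simeq\varphi(y,\cdot)$, where $\varphi(y,\cdot)$ is the response of $U(y,\cdot)$.

This proves (i) and the solution formula. Condition (ii) follows from (3.10), and (iii) is the statement $\inf\rho>0$. Since $m$ determines $\varphi$, the solution is unique.

Conversely, assume (i) and (ii). Theorem 3.1, applied on every compact interval, shows that (3.4) is a parametric solution. It is bounded by the Hadamard estimates. In particular $(\ln\Delta)_{yt}$ exists, and $\rho=1-(\ln\Delta)_{yt}$. By (iii) and Sec. II A, the solution is regular. ∎

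#### 7. Proof of Theorem 3.3

*Condition (i) for $H^1$ data.* Complexify $V$, and let $\operatorname{Re}q\ge q_0$. Then $\operatorname{Re}\lambda\ge q_0|\lambda|^2$, and the Cauchy–Schwarz inequality gives
$$\sup|Gh|\le(2q_0)^{-1/2}\|h\|_{L^2}.$$
For suitable $C$ and large $q_0$, (3.7) is therefore a contraction of the ball $\sup|m|\le C|\lambda|$. Thus $m$ is analytic in the half-plane, and $m_2=G[S(m)u_0']$ is $O(|q|^{-2})$ there, uniformly in $y$.

The term $\lambda(u_0-Gu_0)$ is the Laplace transform of $e^{s\partial_y^{-1}}u_0$. Here $e^{s\partial_y^{-1}}$ is the Fourier multiplier $e^{s/(i\xi)}$, a strongly continuous unitary group on $H^1$. Hence $m$ is the Laplace transform of
$$\varphi(y,s)=(e^{s\partial_y^{-1}}u_0)(y)+\frac1{2\pi i}\int_{\operatorname{Re}q=q_0}e^{qs}m_2(y;q)\,dq .\tag{3.19}$$
This function is continuous and bounded by $Ce^{q_0s}$. The integral vanishes at $s=0$, so (i) holds for every $T$.

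For each $q$, $m_2$ is a convolution of two $L^2$ functions, so it tends to zero as $|y|\to\infty$. By dominated convergence in (3.19) and continuity of the group in $H^1$, we get $\varphi(y,\cdot)\to0$ as $|y|\to\infty$, uniformly on bounded intervals.

*Condition (i) for periodic data.* On functions of period $L$,
$$Gh(y)=\frac\lambda{1-e^{-\lambda L}}\int_0^Le^{-\lambda r}h(y+r)\,dr .$$
This operator is analytic near $\lambda=0$, and $Gu_0=O(\lambda)$ because $u_0$ has mean zero. The contraction argument gives $m=\lambda u_0+\sum_{j\ge2}m_j(y)\lambda^j$, uniformly convergent in a disk. Hence (i) holds with
$$\varphi(y,s)=u_0(y)+\sum_{j\ge1}m_{j+1}(y)\frac{s^j}{j!} .\tag{3.20}$$

*The lifespan.* As $t\to0$, both $\Delta$ and $\rho$ tend to $1$ uniformly in $y$, so $T^*>0$. Suppose that $T^*<\infty$. We first show that $\inf\Delta>0$ on $\mathbb R\times[0,T^*]$.

For $H^1$ data, choose $Y$ such that $\Delta\ge\frac12$ and $|x-y|\le1$ for $|y|\ge Y$ and $t\le T^*$. For $t<T^*$, the function $x$ is increasing in $y$. Therefore
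$$|(\ln\Delta)_t|=|x-y|\le2Y+1\qquad\text{for }|y|\le Y,$$
which gives the lower bound.

For periodic data, (2.1) and (2.2) give $\int_0^L\rho\,dy=L$ and $\int_0^L\rho U\,dy=0$. Since $\rho>0$ for $t<T^*$, we have $\sup_y|U|\le o(t)$, where $o(t)=\sup_{y,y'}|U(y,t)-U(y',t)|$. Integrating $(U_y)_t=\rho U$ gives
$$o(t)\le o(0)+L\int_0^to(s)\,ds .$$
So $U$ is bounded on $[0,T^*)$, and (3.10) gives the lower bound.

Since $\Delta_t$ is bounded, (ii) persists slightly beyond $T^*$. A bounded parametric solution exists there, and $\rho$ is Lipschitz in $t$ uniformly in $y$. By Theorem 3.2 and the maximality of $T^*$, we must have $\inf_y\rho(y,T^*)=0$.

The infimum is attained at some $y^*$, because $\rho$ is either periodic or tends to $1$ as $|y|\to\infty$. The vector $(\rho,U_y)$ solves a linear system and never vanishes. Hence $|u_x|=|U_y|/\rho\to\infty$ along the characteristic $y^*$.

*Semidefinite forms.* If the form is positive semidefinite, the symmetric part of (3.1) is a nonnegative operator. Thus $I+K$ is injective, and $\Delta$ never vanishes. Equation (3.10) gives $\Delta\ge1$, and Theorem 3.1 applies for every $T$. ∎

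#### 8. Proof of Proposition 3.4

The matrix $B(I+AB)^{-1}$ is skew-symmetric, so $z^TB(I+AB)^{-1}z=0$. Replacing $A$ by $A-zz^T$ therefore changes neither $\det(I+AB)$ nor $(I+AB)^{-1}z$. For the determinant, this extends to singular $I+AB$ by continuity.

Since $\mathcal B(s_0,s_j)=0$ and $2\partial_s\mathcal B(s,s')=-K(s',s)$, we have for $i<M$
$$\big((A-zz^T)B\big)_{ij}=\mathcal B(s_{i-1},s_j)-\mathcal B(s_{i+1},s_j)=hK(s_j,s_i)+o(h),$$
uniformly in $i$ and $j$. For $i=M$, the entry is $\frac12hK(s_j,t)+o(h)$.

We thus have a Riemann-sum discretization of (3.3), and $\det(I+AB)\to\Delta(t)$. If $\Delta(t)\neq0$, write $(I+AB)^{-1}z=z+h\theta$. Then $\theta$ is bounded, and $\theta_i-k(t,s_i)\to0$ uniformly for $i<M$. Hence $E(I+AB)^{-1}z$ tends to (3.4).

Finally, replace $\varphi$ by $\varepsilon\varphi$ with $\varepsilon\in\mathbb C$. The polynomials $f[A,B]$ equal $1$ at $\varepsilon=0$, and their squares converge locally uniformly in $\varepsilon$. By Montel's theorem, they converge to the entire square root of $\Delta$ that equals $1$ at $\varepsilon=0$.

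The same compactness argument shows that this root is continuous in $t$. It equals $1$ at $t=0$, so it is positive as long as $\Delta\ne0$. ∎

### C. Remarks

**1.** By (3.7), the solution on the characteristic $y$ depends for $t>0$ only on $u_0|_{[y,\infty)}$. For decaying solutions of the scalar equation, such one-sided dependence is shown in Ref. 11. Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.

**2.** Condition (i) is a real restriction. A nonzero constant datum has $m=0$, and so it admits no regular solution.

**3.** Wave breaking for the scalar equation was studied in Ref. 22. For an indefinite form, the standard conserved quantities no longer control the solution, and one might expect poles of $g/f$. For the data of Theorem 3.3, no pole can occur before the wave breaks.

**4.** By (2.2), $\rho^2+\langle U_y,U_y\rangle=1+\langle u_0',u_0'\rangle$. If the form is negative semidefinite and the right-hand side is everywhere positive, then $\rho$ cannot vanish. In that case Theorem 3.3 gives $T^*=\infty$.

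## IV. MULTISOLITON SOLUTIONS

### A. Kernels of finite rank

Move the origin of time to $-\infty$, and let $\varphi$ be an exponential polynomial solving $\varphi_{yt}=\varphi$. Then $K$ has finite rank, and the pfaffians (3.8) appear without any limit. We verify the resulting solutions directly. The construction is in the spirit of Ref. 5, and the form is extended bilinearly to $V\otimes\mathbb C$.

**Theorem 4.1:** *Let $\Lambda$ be a matrix whose eigenvalues have positive real part, and put*
$$z=e^{t\Lambda+y\Lambda^{-1}}z_0,\qquad A=\int_{-\infty}^t(z_tz^T-zz_t^T)\,dt .$$
*Let $B$ be a constant skew-symmetric matrix such that*
$$B\Lambda^2-(\Lambda^2)^TB=\tfrac12\big(\langle E_\mu,E_\nu\rangle\big)_{\mu,\nu}.\tag{4.1}$$
*Then the pfaffians (3.8) satisfy (2.3).*

*Proof.* The definition of $A$ gives
$$A_t=\Lambda A+A\Lambda^T=z_tz^T-zz_t^T,\qquad A_y=zz_y^T-z_yz^T,$$
$$\Lambda^2A-A(\Lambda^2)^T=z_{tt}z^T-2z_tz_t^T+zz_{tt}^T .\tag{4.2}$$
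It suffices to work where $f\ne0$. Put $R=(I+AB)^{-1}$, $P=BR$ and $\theta=Rz$, so that $P$ is skew-symmetric and $U=E\theta$. Define
$$\alpha=z^TPz_t,\qquad\beta=z^TPz_y,\qquad\gamma=z_y^TPz_t,\qquad\delta=z^TPz_{tt}.$$
From $dR=-R\,dA\,P$ we obtain
$$(\ln f)_t=\alpha,\qquad\alpha_y=\gamma+\alpha\beta,\qquad\alpha_t=\delta-\alpha^2,$$
$$\theta_t=Rz_t-\alpha\theta,\qquad\theta_y=Rz_y+\beta\theta,\qquad(Rz_t)_y=(1-\gamma)\theta+\alpha Rz_y .$$
These relations give $\theta_{yt}=(1-2\alpha_y)\theta$, which is the first equation of (2.4).

Next, multiply (4.2) by $\theta^TB=z^TP$ on the left and by $B\theta=Pz$ on the right. Using $AB\theta=z-\theta$ and (4.1), we find
$$2\delta-\tfrac12\langle U,U\rangle=2\alpha^2 .$$
Thus $\alpha_t=\frac14\langle U,U\rangle$, which is the second equation of (2.4). ∎

### B. Arbitrary polarizations

Take $\Lambda=\operatorname{diag}(1/p_\mu)$, and let each $E_\mu$ be a coordinate vector of $\mathbb R^n$. Then (4.1) is solved by Matsuno's matrix $B$, and Theorem 4.1 reduces to his theorem.

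More generally, take distinct $q_1,\dots,q_N$ with positive real parts and arbitrary vectors $e_j\in V\otimes\mathbb C$. Let $z$ have the $2N$ entries
$$z_j=e^{q_jt+y/q_j},\qquad z_{j'}=\partial z_j/\partial q_j,$$
so that $\Lambda$ consists of $2\times2$ Jordan blocks. Put $E_j=e_j$ and $E_{j'}=0$. Block multiplication shows that (4.1) is solved by
$$B_{ij}=\frac{\langle e_i,e_j\rangle}{2(q_j^2-q_i^2)}\quad(i\ne j),\qquad B_{jj'}=-B_{j'j}=\frac{\langle e_j,e_j\rangle}{8q_j},\tag{4.3}$$
with all other entries zero.

The solution is real if the set of pairs $(q_j,e_j)$ is closed under complex conjugation. If, moreover, the form is positive semidefinite, then $f\ge1$ everywhere. Indeed, $\ln f$ is convex in $t$ by (2.4), and it vanishes at $t=-\infty$ together with its derivative.

This gives pole-free parametric multisoliton solutions of the positive definite system for every $n$. With $V=L^2(\mathbb R)$, it also gives solutions of the nonlocal equation in which each soliton has an arbitrary transverse profile.

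### C. Remark

Reference 4 conjectures a pfaffian solution of Tsuchida's system,$^{23}$ in which $c_{jk}$ is skew-symmetric. For that system, the second equation of (2.4) is replaced by $2(\ln f)_{yt}=\sum_{j,k}c_{jk}U_{j,y}U_k$.

Our proof of the first equation of (2.4) did not use (4.1). From $R=I-AP$ we also have
$$R^T(B\Lambda+\Lambda^TB)R=P\Lambda+\Lambda^TP-PA_tP .$$
It follows that
$$\theta_y^T(B\Lambda+\Lambda^TB)\theta=\gamma+\alpha\beta=(\ln f)_{yt}.$$
Tsuchida's system is therefore solved by
$$B_{\mu\nu}=\frac{c_{ij}\,p_\mu p_\nu}{2(p_\mu+p_\nu)},$$
where $E_\mu$ and $E_\nu$ are the $i$th and $j$th coordinate vectors. This proves the conjecture, with the constant $-1$ in Eq. (3.63) of Ref. 4 corrected to $\frac12$.

## V. CONCLUSION

Every solution of (1.2) with continuous $u$ and $u_x$ is, on a rectangle in characteristic coordinates, a ratio of Fredholm pfaffians. The Cauchy problem reduces to the Weyl function of the initial datum and the scalar linear equation (3.3). This holds for every number of components and every signature, and it includes the nonlocal $(2+1)$-dimensional equation. Three questions remain open.

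**1.** We have verified condition (i) of Theorem 3.2 for $H^1$ data and for periodic data of mean zero. It would be useful to decide when it holds for quasi-periodic data.

**2.** Theorem 3.3 identifies the breaking time exactly, but does not estimate it. For indefinite forms, bounds in terms of norms of $u_0$ would be of interest.

**3.** We have not analyzed $\Delta$ as $t\to\infty$. Since the kernel is scalar, such an analysis might give long-time asymptotics that are uniform in the number of components.

## REFERENCES

1. T. Schäfer and C. E. Wayne, Physica D **196**, 90 (2004).
2. M. L. Rabelo, Stud. Appl. Math. **81**, 221 (1989).
3. A. Sakovich and S. Sakovich, J. Phys. Soc. Jpn. **74**, 239 (2005).
4. Y. Matsuno, J. Math. Phys. **52**, 123702 (2011); arXiv:1111.1792.
5. A. Dimakis and F. Müller-Hoissen, SIGMA **6**, 055 (2010).
6. B.-F. Feng, Physica D **297**, 62 (2015).
7. Z. Popowicz, arXiv:1705.04030 (2017).
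8. B.-F. Feng, K. Maruno and Y. Ohta, J. Math. Phys. **56**, 043502 (2015).
9. A. Hori, Y. Tanaka, K. Maruno, Y. Ohta and B.-F. Feng, arXiv:2607.04756 (2026).
10. A. Boutet de Monvel, D. Shepelsky and L. Zielinski, Lett. Math. Phys. **107**, 1345 (2017).
11. I. Karpenko and D. Shepelsky, arXiv:2611.08105 (2026).
12. I. Karpenko, D. Shepelsky and G. Teschl, arXiv:2611.15511 (2026).
13. A. Gkogkou, B. Prinari, B.-F. Feng and A. D. Trubatch, Stud. Appl. Math. **148**, 918 (2022).
14. N. Liu and R. Wang, arXiv:2505.22210 (2025).
15. A. Sakhnovich, Nonlinear Anal. **75**, 964 (2012); arXiv:1001.4142.
16. B. Simon, Ann. of Math. **150**, 1029 (1999).
17. A. P. Fordy and P. P. Kulish, Commun. Math. Phys. **89**, 427 (1983).
18. E. Date, M. Jimbo, M. Kashiwara and T. Miwa, Physica D **4**, 343 (1982).
19. M. Bertola, F. Del Monte and J. Harnad, arXiv:2112.12666 (2021).
20. E. Phragmén, Acta Math. **28**, 351 (1904).
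21. R. Courant and D. Hilbert, *Methods of Mathematical Physics*, Vol. I (Interscience, New York, 1953), Chap. III.
22. Y. Liu, D. Pelinovsky and A. Sakovich, Dyn. Partial Differ. Equ. **6**, 291 (2009).
23. T. Tsuchida, J. Math. Phys. **51**, 053511 (2010).
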